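\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\QLi}{QLi}
\DeclareMathOperator{\cor}{Cor}
\DeclareMathOperator{\CoLie}{CoLie}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\LiL}{\Li^{\LL}}
\newcommand{\lif}{\LiL_{3;1,1,1}}
\newcommand{\liftwo}{\LiL_{2;1,1}}

\begin{document}

\title[A short proof of the weight 6 symmetries]{A short proof of the symmetries of\\ weight 6 multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charlton's theorem that, modulo products and depth ${\leq}2$, the multiple polylogarithm $\Li_{3;1,1,1}(x,y,z)$ changes sign when any one argument $\lambda$ is replaced by $1-\lambda$ or by $\lambda^{-1}$. Besides the standard shuffle and inversion relations, the proof uses two degenerations of the quadrangular polylogarithm equation, both computed here by hand. With a result of Matveiakin and Rudenko, the theorem gives Goncharov's Depth Conjecture in weight 6, depth 3.
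\end{abstract}

\maketitle

\section{Introduction}

The multiple polylogarithm of \emph{depth} $k$ and \emph{weight} $n_1+\cdots+n_k$ is the analytic continuation of
\[
\Li_{n_1,\ldots,n_k}(x_1,\ldots,x_k)=\sum_{0<i_1<\cdots<i_k}\frac{x_1^{i_1}\cdots x_k^{i_k}}{i_1^{n_1}\cdots i_k^{n_k}} \,.
\]
Modulo products, these functions are modelled over a field $F$ of characteristic $0$ by a graded Lie coalgebra $\LL_\bullet(F)$. It also contains the variants $\LiL_{n_0;n_1,\ldots,n_k}$, whose iterated integrals begin with $n_0$ additional forms $\mathrm{d}t/t$. A combination of multiple polylogarithms can have smaller depth than its terms. Goncharov predicted that this is always detected by the truncated coproduct $\overline{\Delta}$, the part of the cobracket with no factor of weight~1.

\begin{Conj}[{Depth Conjecture, cf.\ \cite[Conjecture 7.6]{Gon01}}]
The elements of depth ${\leq}k$ form the kernel of the $k$-th iterate $\overline{\Delta}^{[k]}$.
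\end{Conj}

\noindent\emph{Weight 4:} Up to sign, $\overline{\Delta}$ sends $\liftwo(x,y)$ to $\LiL_2(x)\wedge\LiL_2(y)$. The conjecture therefore asks that $\liftwo$ obey the dilogarithm identities in each argument, modulo depth 1. The two-term identities are due to Zagier and Gangl, and the five-term identity to Gangl \cite{Gan16}. Goncharov and Rudenko \cite{GR18} later derived them from one equation on seven points of $\PP$.

\smallskip
\noindent\emph{Weight 6:} The same is predicted for $\lif(x,y,z)$, modulo depth 2. Matveiakin and Rudenko \cite{MR22} reduced the five-term identity to the two-term ones, which Charlton \cite{Cha24} then proved. The purpose of this paper is to give a simpler proof of Charlton's theorem.

\begin{Thm}[Theorem~\ref{thm:sixfold}, the Zagier formulae in weight 6]\label{thm:intro}
Modulo depth ${\leq}2$,
\[
\lif(x,y,z)\equiv-\lif(1-x,y,z)\equiv-\lif(x^{-1},y,z) \,,
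\]
and the same holds in the argument $y$ and in the argument $z$.
\end{Thm}

As in \cite{Cha24}, a degenerate case is settled first.

\begin{Thm}[Theorem~\ref{thm:nielsen}, the Nielsen formulae in weight 6]
If one of $x,y,z$ equals $1$, then $\lif(x,y,z)$ has depth ${\leq}2$.
\end{Thm}

Combining Theorem~\ref{thm:intro} with \cite{MR22} recovers the following case of the conjecture.

\begin{Cor}[Corollary~\ref{cor:depth}]
In weight $6$, the elements of depth ${\leq}2$ form the kernel of $\overline{\Delta}^{[2]}$.
\end{Cor}

We start where Charlton does, from the nine-point functional equation of quadrangular polylogarithms \cite{Rud20,MR22}. After the basic symmetries, his proof degenerates this equation to six stable curves, builds up a group of 216 symmetries, and plays that group against a four-term relation. We use only the two configurations
\[
(s_0,\infty,s_1,\infty,s_2,\infty,s_3,\infty,s_4)\qquad\text{and}\qquad(\infty,0,\infty,0,a,b,c,\infty,d) \,.
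\]
The main point is to write $\lif(x,y,z)+\lif(1-x,y,z)$ as a function $Z_{1234}$ of five variables $u_1,\ldots,u_5$ with sum zero, so that $x\mapsto1-x$ exchanges $u_1$ and $u_2$. The two configurations then give
\[
Z_{1234}+Z_{2314}+Z_{2341}+Z_{3421}\equiv0\qquad\text{and}\qquad Z_{1234}+Z_{3215}\equiv0 \,,
\]
and $Z_{1234}\equiv0$ follows by permuting the indices. The second of these relations needs the Nielsen formulae. Those come from the same two configurations, on setting one variable to zero in each.

Several ingredients are taken from \cite{Cha24}, although no result first proved there is assumed. Our second configuration occurs in \cite[\S5.4]{Cha24} under the heading `Full Symmetry 3', where it is treated using the 216 symmetries. Its case $b=0$ is `Degenerate Symmetry 2' of \cite[\S5.3]{Cha24}, and the configuration we use for inversion is that of \cite[\S5.1]{Cha24}. The idea of concluding with a sign-reversing map of order 5 is Radchenko's; it is applied to a different function in \cite[\S5.4]{Cha24}. The relation coming from the first configuration, and the use of the variables $u_i$ to combine the two, appear to be new.

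Section~\ref{sec:coalg} fixes notation. Section~\ref{sec:quad} states the functional equation and shows how to evaluate it at repeated points. Section~\ref{sec:wt4} illustrates the method in weight 4, and Section~\ref{sec:wt6} contains the proof in weight 6.

\section{The Lie coalgebra of multiple polylogarithms}\label{sec:coalg}

Throughout, $F$ is any field of characteristic $0$, and $\LL_\bullet(F)$ is the Lie coalgebra over $\mathbb{Q}$ defined in \cite[\S2.1]{MR22} and used in \cite{Cha24}. It is spanned by correlators and is functorial in $F$. The span of the multiple polylogarithms of depth ${\leq}k$ is denoted by $\DD_k\LL_\bullet(F)$. For $x,y,z\in F^\times$, let
\[
\{x,y,z\}\in\LL_6(F)/\DD_2\LL_6(F)
\]
be the class of
\[
\lif(x,y,z)=\cor^\LL(0,0,0,0,1,x,xy)-\cor^\LL(0,0,0,1,x,xy,xyz) \,.
\]
Since these correlators are invariant under cyclic shifts and rescaling, it is also the class of $\LiL_{4,1,1}((xyz)^{-1},x,y)$. \emph{We put $\{x,y,z\}=0$ if one of the arguments is $0$ or $\infty$.} We need two standard properties of this symbol.

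\subsection*{Specialisation}
For $t_0\in\PP(F)$ there is a linear map $\LL_6(F(t))\to\LL_6(F)$ which preserves the depth filtration and sends $\{x(t),y(t),z(t)\}$ to $\{x(t_0),y(t_0),z(t_0)\}$; see \cite[\S2.1 and Lemma 2.5]{MR22}. So we may prove an identity for independent variables, and then give them values one at a time.

\subsection*{Shuffle relation}
Modulo depth 2, the quasi-shuffle relation \cite[Proposition 3.10]{Rud20} reads
\begin{equation}\label{eq:sh}
\{x,y,z\}+\{y,x,z\}+\{y,z,x\}=0 \,.
\end{equation}
In particular $\{1,1,1\}=0$. Exchanging $x$ and $z$ in \eqref{eq:sh} and subtracting gives the reversal symmetry
\begin{equation}\label{eq:rev}
\{x,y,z\}=\{z,y,x\} \,,
\end{equation}
which we use freely.

\section{Quadrangular polylogarithms and their degenerations}\label{sec:quad}

\subsection{The functional equation, modulo lower depth}
For $a,b,c,d\in\PP(F)$, let
\[
[a,b,c,d]=\frac{(a-b)(c-d)}{(b-c)(d-a)} \,,
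\]
\emph{with the convention that $[a,b,c,d]=0$ whenever two cyclically adjacent entries agree.} In all other cases it lies in $F^\times$, and it equals $1$ if $a=c$ or $b=d$. We always have $[a,b,c,d]=[c,d,a,b]=[d,c,b,a]$, and for finite entries with $b,d\neq a$ we have
\[
[a,b,\infty,d]=[\infty,d,a,b]=[d,\infty,b,a]=[b,a,d,\infty]=\frac{b-a}{d-a} \,.
\]

Label the vertices of an octagon by arbitrary points $x_1,\ldots,x_8\in\PP(F)$, and write $ijkl$ for $[x_i,x_j,x_k,x_l]$. There are twelve ways to cut the octagon into three quadrangles. To each we attach the symbol of the three cross-ratios, reading every quadrangle in cyclic order from an odd vertex and putting the middle quadrangle in the middle:
\begin{alignat*}{3}
A_1&=\{1678,1456,1234\} \,,\quad & A_5&=\{3452,1258,5678\} \,,\quad & B_1&=\{1234,1458,5678\} \,,\\
A_2&=\{1278,5672,3452\} \,, & A_6&=\{1678,1236,3456\} \,, & B_2&=\{1678,1256,3452\} \,,\\
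A_3&=\{1238,3678,3456\} \,, & A_7&=\{1278,3472,5674\} \,, & B_3&=\{1278,3672,3456\} \,,\\
A_4&=\{1234,1478,5674\} \,, & A_8&=\{1238,3458,5678\} \,, & B_4&=\{1238,3478,5674\} \,.
\end{alignat*}
In $A_i$ the two diagonals meet at vertex $i$, and in $B_i$ they are parallel. Put
\[
Q(x_1,\ldots,x_8)=A_1+\cdots+A_8-B_1-\cdots-B_4 \,.
\]
By this description, $Q$ is unchanged when its arguments are \emph{shifted cyclically by two places} or \emph{written in reverse order}. It \emph{vanishes when two cyclically adjacent arguments agree}, because every side of the octagon belongs to some quadrangle.

The last result that we quote for the proof of Theorem~\ref{thm:intro} is the following.

\begin{Thm}[Rudenko, Matveiakin--Rudenko]\label{thm:fe}
For distinct $x_1,\ldots,x_9\in\PP(F)$,
\begin{equation}\label{eq:fe}
\sum_{i=1}^9(-1)^i\,Q(x_1,\ldots,\widehat{x_i},\ldots,x_9)=0 \,.
\end{equation}
\end{Thm}

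This is the functional equation \cite[Equation (1.6)]{MR22} for $\QLi_6$, read modulo depth 2. By the quadrangulation formula \cite[Theorem 1.2]{Rud20}, its terms with at most six points have depth ${\leq}2$, and $\QLi_6(x_1,\ldots,x_8)$ has class $-Q(x_1,\ldots,x_8)$. The fifteen-term form of this class displayed in \cite[\S3.2]{Cha24} is obtained by rewriting $A_4$, $A_5$ and $B_1$ with \eqref{eq:sh}.

\subsection{Repeated points}
With our conventions, \eqref{eq:fe} can be degenerated by plain substitution.

\begin{Lem}\label{lem:repeat}
Equation \eqref{eq:fe} holds for all $x_1,\ldots,x_9\in\PP(F)$, provided that no point which occurs more than twice occupies two cyclically adjacent positions.
\end{Lem}

\begin{proof}
Apply \eqref{eq:fe} to distinct points of $\PP(F(t))$ with values $x_1,\ldots,x_9$ at $t=0$, and specialise. We check that each symbol specialises to its conventional value. Fix one of the nine octagons and a dissection of it. Call a side of a quadrangle a \emph{$p$-edge} if both its ends have the value $p$. By hypothesis, for each $p$ at most one side of the octagon is a $p$-edge.

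If there is no $p$-edge for any $p$, the three cross-ratios specialise to the expected elements of $F^\times$. If there is a $p$-edge, we must show that the symbol specialises to $0$. Some quadrangle has exactly one $p$-edge: otherwise we could walk from quadrangle to quadrangle across $p$-edges, in both directions, and leave the octagon through two different $p$-edges. The values at this quadrangle are $p,p,q,r$ in cyclic order, with $q,r\neq p$. Its cross-ratio therefore specialises to $0$ or $\infty$.
\end{proof}

\begin{Lem}\label{lem:eval}
If $x_1=x_3$, then
\begin{equation}\label{eq:five}
Q(x_1,\ldots,x_8)=A_2+A_5+A_7-B_2-B_3 \,.
\end{equation}
Moreover, for all $p,q,y_0,\ldots,y_3\in\PP(F)$,
\begin{equation}\label{eq:fan}
Q(q,y_0,p,y_1,p,y_2,p,y_3)=\bigl\{[q,y_0,p,y_1],\,[q,y_1,p,y_2],\,[q,y_2,p,y_3]\bigr\} \,.
\end{equation}
\end{Lem}

\begin{proof}
We may assume that adjacent arguments differ, since otherwise every term vanishes. If $x_1=x_3$, then $1234=1238=1$, so $A_4=B_4$ and $A_8=B_1$. Also
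\[
A_3+A_6+A_1=\{1,1678,1456\}+\{1678,1,1456\}+\{1678,1456,1\}=0
\]
by \eqref{eq:sh}. (Here $1236=1$ unless $x_6=x_1$, in which case all these terms vanish.) This proves \eqref{eq:five}.

If $x_5=x_1$ as well, then $3452=3456=1256=1258=1$. Hence $A_2=B_3$ and $A_5=B_2$, which leaves $Q=A_7$. After a shift by two places this is \eqref{eq:fan}.
\end{proof}

\section{Zagier's formula in weight 4 (revisited)}\label{sec:wt4}

This section is a model for the next one, and is not needed there. Let $\{x,y\}$ be the class of $\liftwo(x,y)$ modulo depth 1. The weight 4 cases of the results quoted above are $\{x,y\}=-\{y,x\}$ and the seven-point analogue of \eqref{eq:fe} for the expression
\[
\{1236,3456\}-\{1256,3452\}+\{1456,1234\} \,.
\]
Lemma~\ref{lem:repeat} holds with the same proof. Take independent variables $u_1,u_2,u_3$, put $s_j=u_1+\cdots+u_j$, and apply the equation to $(s_0,\infty,s_1,\infty,s_2,\infty,s_3)$. Omitting an $s_j$ gives $0$ or $\{1,1\}=0$. Omitting the three entries $\infty$ in turn gives
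\[
G_{123} \,,\qquad G_{213}+G_{231} \,,\qquad G_{321} \,,\qquad\text{where}\quad G_{ijk}=\Bigl\{\frac{u_i+u_j}{u_i+u_j+u_k},\frac{u_i}{u_i+u_j}\Bigr\} \,,
\]
all with the same sign. With $Z_k=G_{ijk}+G_{jik}$, this says $Z_3+Z_1=0$. Permuting the variables gives $Z_1+Z_2=Z_2+Z_3=0$, so $Z_3=0$. This is Zagier's formula $\{x,y\}+\{x,1-y\}=0$.

\section{The higher Zagier formulae in weight 6}\label{sec:wt6}

Let $u_1,\ldots,u_4$ be independent variables over $F$, and put $u_5=-(u_1+u_2+u_3+u_4)$. Multiple subscripts on $u$ denote sums, for example $u_{13}=u_1+u_3$. For distinct $i,j,k,l\in\{1,\ldots,5\}$, define
\[
G_{ijkl}=\Bigl\{\frac{u_i}{u_{ij}},\frac{u_{ij}}{u_{ijk}},\frac{u_{ijk}}{u_{ijkl}}\Bigr\} \,,\qquad Z_{ijkl}=G_{ijkl}+G_{jikl} \,.
\]
Thus $Z_{1234}=\{x,y,z\}+\{1-x,y,z\}$, where $x,y,z$ are the arguments of $G_{1234}$, and our goal is $Z_{1234}=0$. Every permutation of $u_1,\ldots,u_5$ is an automorphism of $F(u_1,\ldots,u_4)$, so we may permute the indices in any identity.

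\subsection{Inversion}
The inversion symmetry is well known (cf.\ \cite[\S2.6]{Gon01}). We include a derivation for completeness.

\begin{Lem}[Inversion]\label{lem:inv}
We have $\{x^{-1},y^{-1},z^{-1}\}=-\{x,y,z\}$.
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:repeat} to $(0,y_0,\infty,y_1,\infty,y_2,\infty,y_3,0)$, with $y_i\in F^\times$. Only the first and last summands can be non-zero. Reversing the arguments of the first and using \eqref{eq:fan}, we obtain
\[
\{y_3/y_2,\,y_2/y_1,\,y_1/y_0\}+\{y_0/y_1,\,y_1/y_2,\,y_2/y_3\}=0 \,.\qedhere
\]
\end{proof}

\subsection{The two degenerations}

\begin{Prop}[First relation]\label{prop:first}
We have
\begin{equation}\label{eq:first}
Z_{1234}+Z_{2314}+Z_{2341}+Z_{3421}=0 \,.
\end{equation}
\end{Prop}

\begin{proof}
Apply Lemma~\ref{lem:repeat} to $(s_0,\infty,s_1,\infty,s_2,\infty,s_3,\infty,s_4)$, where $s_j=u_1+\cdots+u_j$ and $s_0=0$. Omitting $s_1$, $s_2$ or $s_3$ makes two entries $\infty$ adjacent. Omitting $s_0$ or $s_4$ gives $\{1,1,1\}=0$, by \eqref{eq:fan}. The four remaining summands have the same sign.

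Omitting the first $\infty$ gives $G_{1234}$, by \eqref{eq:fan}. Omitting the second gives, after a shift by four places, $Q(\infty,s_3,\infty,s_4,s_0,\infty,s_1,s_2)$. Here $1678=3672=0$, so by \eqref{eq:five} this equals
\begin{align*}
A_2+A_5+A_7&=\Bigl\{\frac{u_2}{u_{23}},\frac{u_{23}}{u_{123}},\frac{u_{123}}{u_{1234}}\Bigr\}
+\Bigl\{\frac{u_{123}}{u_{1234}},\frac{u_{12}}{u_{123}},\frac{u_2}{u_{12}}\Bigr\}
+\Bigl\{\frac{u_2}{u_{23}},\frac{u_{23}}{u_{234}},\frac{u_{234}}{u_{1234}}\Bigr\}\\
&=G_{2314}+G_{2134}+G_{2341} \,.
\end{align*}
Reversing the configuration replaces $u_j$ by $-u_{5-j}$ for $1\leq j\leq4$. So omitting the third $\infty$ gives $G_{3241}+G_{3421}+G_{3214}$, and omitting the fourth gives $G_{4321}$. These eight terms add up to the left side of \eqref{eq:first}.
\end{proof}

\begin{Prop}[Second relation]\label{prop:second}
Let $a,b,c,d\in F$ be distinct, with $a,c,d\neq0$. Then
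\begin{equation}\label{eq:second}
\begin{aligned}
&Q(\infty,0,\infty,0,a,b,c,d)\\
&\quad=\Bigl\{\frac{c-b}{d-b},\frac{d-b}{d},\frac{a}{a-b}\Bigr\}
-\Bigl\{\frac{c}{d},\frac{c-b}{c},\frac{a}{a-b}\Bigr\}
-\Bigl\{\frac{c-b}{d-b},\frac{b-d}{b},\frac{b}{b-a}\Bigr\}\\
&\qquad+\Bigl\{\frac{c-b}{d-b},\frac{b-d}{b},1\Bigr\}
-\Bigl\{\frac{c-a}{d-a},\frac{a-d}{a},1\Bigr\}
+\Bigl\{\frac{b-a}{d-a},\frac{a-d}{a},1\Bigr\} \,.
\end{aligned}
\end{equation}
\end{Prop}

\begin{proof}
Apply Lemma~\ref{lem:repeat} to $(\infty,0,\infty,0,a,b,c,\infty,d)$, and let $Q_i$ be the value of $Q$ with the $i$-th entry omitted. Each of $Q_2$, $Q_3$, $Q_9$ has two equal adjacent arguments, so
\[
Q_8=Q_1-Q_4+Q_5-Q_6+Q_7 \,.
\]
In $Q_1=Q(0,\infty,0,a,b,c,\infty,d)$ we have $1278=0$. Hence $Q_1=A_5-B_2$ by \eqref{eq:five}, which gives the first two terms on the right of \eqref{eq:second}. By a shift of four places and \eqref{eq:fan},
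\[
Q(\infty,0,\infty,r,v,w,\infty,d)=Q(v,w,\infty,d,\infty,0,\infty,r)=\Bigl\{\frac{w-v}{d-v},\frac{v-d}{v},\frac{v}{v-r}\Bigr\} \,.
\]
Taking $(r,v,w)=(a,b,c)$, $(0,b,c)$, $(0,a,c)$, $(0,a,b)$ evaluates $Q_4,\ldots,Q_7$ and gives the other four terms.
\end{proof}

\subsection{Reduction when one argument equals 1}

\begin{Thm}[Nielsen formulae]\label{thm:nielsen}
The symbol $\{x,y,z\}$ vanishes if one of its arguments is $1$.
\end{Thm}

\begin{proof}
By \eqref{eq:sh}, \eqref{eq:rev} and specialisation, it suffices to show $\{1,y,z\}=0$ for independent variables $y,z$.

\smallskip\noindent\emph{The first relation at $u_4=0$.}
Under this specialisation $G_{4321}$ vanishes, and so does $G_{3421}+G_{3241}+G_{3214}$, by \eqref{eq:sh}. Again by \eqref{eq:sh}, the sum $G_{2341}+G_{2314}$ becomes $-\{1,u_2/u_{23},u_{23}/u_{123}\}$. So \eqref{eq:first} reads
\[
\Bigl\{1,\frac{u_2}{u_{23}},\frac{u_{23}}{u_{123}}\Bigr\}=Z_{1234}\big|_{u_4=0} \,.
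\]
The right side is symmetric in $u_1$ and $u_2$, hence so is the left. With $(u_1,u_2,u_3)=(1-z,\,yz,\,z-yz)$ this means
\begin{equation}\label{eq:n1}
\{1,y,z\}=\Bigl\{1,\frac{1-z}{1-yz},1-yz\Bigr\} \,.
\end{equation}
Specialising $z$ to $y^{-1}$ shows that $\{1,y,y^{-1}\}=0$.

\smallskip\noindent\emph{The second relation at $b=0$.}
Take $(a,b,c,d)=(1,\,0,\,1-yz,\,1-y)$ in \eqref{eq:second}. On the right, the first two terms cancel, the next two have an argument $\infty$, and the last is $\{y^{-1},y,1\}=0$. Only $-\{z,y,1\}$ remains. Reversing the arguments on the left and using \eqref{eq:fan} gives
\[
Q(d,c,0,1,0,\infty,0,\infty)=\bigl\{[d,c,0,1],\,[d,1,0,\infty],\,1\bigr\}=\Bigl\{\frac{1-z}{1-yz},y,1\Bigr\} \,.
\]
Therefore
\begin{equation}\label{eq:n2}
\{1,y,z\}=-\Bigl\{1,y,\frac{1-z}{1-yz}\Bigr\} \,.
\end{equation}

\smallskip\noindent\emph{Combining the two.}
Applying \eqref{eq:n1} to the right side of \eqref{eq:n2}, we find
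\[
\{1,y,z\}=-\Bigl\{1,z,\frac{1-y}{1-yz}\Bigr\} \,.
\]
The substitution $(y,z)\mapsto\bigl(z,\frac{1-y}{1-yz}\bigr)$ has order 5, since it moves each pair of neighbours one step along the sequence
\[
y \,,\quad z \,,\quad\frac{1-y}{1-yz} \,,\quad1-yz \,,\quad\frac{1-z}{1-yz} \,,\quad y \,,\quad z \,.
\]
Hence $\{1,y,z\}=(-1)^5\{1,y,z\}$, and so $\{1,y,z\}=0$.
\end{proof}

\subsection{The symmetry \texorpdfstring{$x\mapsto1-x$}{x to 1-x}}

\begin{Prop}[Zagier formula]\label{prop:zagier}
For all $x,y,z\in\PP(F)$ we have $\{x,y,z\}+\{1-x,y,z\}=0$.
\end{Prop}

\begin{proof}
Take $(a,b,c,d)=(u_3u_5/u_4,\,-u_3,\,u_{12},\,u_1)$ in \eqref{eq:second}. The last three terms vanish by Theorem~\ref{thm:nielsen}. On the left we have $3452=3472=1$, so \eqref{eq:five} and Theorem~\ref{thm:nielsen} leave only
\[
-B_3=-\Bigl\{\frac{c-d}{c},\frac{c}{c-b},\frac{a-b}{a}\Bigr\} \,.
\]
Invert the second term on the right of \eqref{eq:second} by Lemma~\ref{lem:inv}, and rearrange:
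\begin{multline*}
\Bigl\{\frac{d}{c},\frac{c}{c-b},\frac{a-b}{a}\Bigr\}+\Bigl\{\frac{c-d}{c},\frac{c}{c-b},\frac{a-b}{a}\Bigr\}\\
=\Bigl\{\frac{c-b}{d-b},\frac{b-d}{b},\frac{b}{b-a}\Bigr\}-\Bigl\{\frac{c-b}{d-b},\frac{d-b}{d},\frac{a}{a-b}\Bigr\} \,.
\end{multline*}
Since $(a-b)/a=u_{45}/u_5=u_{123}/u_{1234}$, this is
\[
Z_{1234}=\Bigl\{\frac{u_{123}}{u_{13}},\frac{u_{13}}{u_3},\frac{u_4}{u_{45}}\Bigr\}-\Bigl\{\frac{u_{123}}{u_{13}},\frac{u_{13}}{u_1},\frac{u_5}{u_{45}}\Bigr\} \,.
\]
The right side changes sign under the permutation $(1\,3)(4\,5)$. Using this twice, together with the symmetry of $Z$ in its first two indices, we get
\[
Z_{1234}=-Z_{3215}=-Z_{2315}=Z_{1324} \,.
\]
So $Z$ is symmetric in its first three indices. When $(i,j,k,l)$ is a permutation of $(1,2,3,4)$, we may therefore write $Z_l$ for $Z_{ijkl}$.

Now \eqref{eq:first} says $2Z_4+2Z_1=0$. Permuting the indices gives $Z_4+Z_2=Z_1+Z_2=0$ as well, whence $Z_{1234}=Z_4=0$. The three arguments of $G_{1234}$, together with $u_{1234}$, are independent generators of $F(u_1,\ldots,u_4)$. Specialising them proves the proposition.
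\end{proof}

\subsection{Conclusion}
Let $\Sym_3$ act on $\PP(F)$ as the anharmonic group, whose three transpositions are $\lambda\mapsto1-\lambda$, $\lambda\mapsto\lambda^{-1}$ and $\lambda\mapsto\lambda/(\lambda-1)$.

\begin{Thm}[Six-fold symmetries]\label{thm:sixfold}
For all $\pi,\sigma,\tau\in\Sym_3$ and $x,y,z\in\PP(F)$,
\[
\{x^\pi,y^\sigma,z^\tau\}=\sgn(\pi\sigma\tau)\,\{x,y,z\} \,.
\]
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:inv} and Proposition~\ref{prop:zagier},
\[
\{x,y,z\}=-\{x^{-1},y^{-1},z^{-1}\}=\{1-x^{-1},y^{-1},z^{-1}\}=-\Bigl\{\frac{x}{x-1},y,z\Bigr\} \,.
\]
Thus two different transpositions of the first argument change the sign, and they generate $\Sym_3$. The claim for the third argument follows from \eqref{eq:rev}. The claim for the second follows from \eqref{eq:sh}, which expresses $\{x,y,z\}$ through symbols with $y$ in the first place.
\end{proof}

\begin{Cor}[Depth Conjecture in weight 6, depth 3]\label{cor:depth}
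The kernel of $\overline{\Delta}^{[2]}$ on $\LL_6(F)$ is $\DD_2\LL_6(F)$.
\end{Cor}

\begin{proof}
By \cite[Theorem 1.4]{MR22}, every five-term sum
\[
\sum_{i=0}^4(-1)^i\bigl\{x,\,y,\,[w_0,\ldots,\widehat{w_i},\ldots,w_4]\bigr\}
\]
is a linear combination of elements $\{b_1,b_2,b_3\}+\{b_1,b_2,1-b_3\}$. It therefore vanishes by Theorem~\ref{thm:sixfold}. By \cite[\S4.1]{MR22}, this vanishing implies that $\overline{\Delta}^{[2]}$ induces an isomorphism from $\DD_3\LL_6(F)/\DD_2\LL_6(F)$ to $\CoLie_3(\LL_2(F))$. Finally, $\DD_3\LL_6(F)=\LL_6(F)$ by \cite[Theorem 1.1]{Rud20}.
\end{proof}

\end{document}
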